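\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Vertex stability and the chromatic Tur\'an problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $K_{r+1}$-free graph with $n$ vertices and $(1-1/r)n^2/2-t$ edges can be made $2r$-colourable by deleting at most $(1+\sqrt2)(\sqrt{n^2+2rt}-n)$ vertices. This holds for all $n$, $r$ and $t$, and the constant is best possible for every $r$. With $3.6$ in place of $1+\sqrt2$, the graph can be made $r$-partite.

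We then study the maximum size of a $K_{r+1}$-free graph of chromatic number at least $k$. We find the linear term of this function exactly for $k<2r$, to second order for $k\le cr^{3/2}$, and up to an absolute constant factor for $k\le 2^r$. For fixed $r$ and large $k$, we show that the disjoint union of a Tur\'an graph and a small graph of high chromatic number is asymptotically optimal for every $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Write $T_{n,r}$ for the $r$-partite Tur\'an graph of order $n$, and $t_{n,r}$ for its size. By Tur\'an's theorem, a $K_{r+1}$-free graph $G$ of order $n$ has
\begin{equation}\label{eq:deficit}
e(G)=\Bigl(1-\frac1r\Bigr)\frac{n^2}{2}-t
\end{equation}
edges for some $t\ge0$. The stability theory of Erd\H{o}s and Simonovits asks how quickly $G$ can lose its $r$-partite structure as $t$ grows. When the loss is measured in edges, F\"uredi~\cite{Fur} gave a bound valid for all $n$, $r$ and $t$: deleting $t$ edges suffices to make $G$ $r$-partite. For $t\le\delta_rn^2$ the exact answer is due to Kor\'andi, Roberts and Scott~\cite{KRS}.

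Here we measure the loss in vertices and in colours. Let $\tau_k(G)$ be the least number of vertices whose deletion makes $G$ $k$-colourable. Work on strong forms of stability, such as that of Tyomkyn and Uzzell~\cite{TU} and of Popielarz, Sahasrabudhe and Snyder~\cite{PSS}, starts from the bound $\tau_r(G)=O_r(t/n)$. This is obtained by removing vertices of low degree until the Andr\'asfai--Erd\H{o}s--S\'os theorem~\cite{AES} applies. Each removal is only guaranteed to reduce $t$ by about $n/(3r^2)$, so the method gives no information once $t$ is much larger than $n^2/r^2$.

Our main result is a vertex counterpart of F\"uredi's theorem. It too has no restriction on the parameters.

\begin{theorem}\label{thm:main}
Let $r\ge2$, let $G$ be a $K_{r+1}$-free graph of order $n$, and define $t$ by~\eqref{eq:deficit}. Then
\begin{equation}\label{eq:main}
\tau_k(G)\le(1+\sqrt2)\bigl(\sqrt{n^2+2rt}-n\bigr)\qquad\text{for every }k\ge 2r,
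\end{equation}
and
\begin{equation}\label{eq:mainr}
\tau_r(G)\le\tfrac{18}{5}\bigl(\sqrt{n^2+2rt}-n\bigr).
\end{equation}
For every $r$ and $k$, the constant in~\eqref{eq:main} is best possible.
\end{theorem}

Note that $\sqrt{n^2+2rt}-n\le rt/n$. Thus $t=o(n^2/r)$ forces $G$ to have an induced $r$-partite subgraph on $(1-o(1))n$ vertices, however $r$ depends on $n$. At the other end of the range, if $r$ is fixed and $\alpha(G)=o(n)$, then~\eqref{eq:main} gives $e(G)\le(1-2/r+o(1))n^2/2$. For even $r$ this is the Ramsey--Tur\'an theorem of Erd\H{o}s and S\'os~\cite{ES}. We shall see that~\eqref{eq:main} is asymptotically an equality at $\lfloor r/2\rfloor+1$ densities spread over the interval between these two ends. We have not found the best constant in~\eqref{eq:mainr}; it is at least $1+\sqrt2$.

Our second subject is the \emph{chromatic Tur\'an problem}. This asks for the largest size $\operatorname{ex}(n,r,k)$ of a $K_{r+1}$-free graph of order $n$ and chromatic number at least $k$. Brouwer~\cite{Bro} determined it for $k=r+1$. Simonovits~\cite{Sim} proved that for fixed $k>r\ge2$ the extremal graphs are blow-ups of graphs of bounded order. As shown in~\cite[Section~4]{TU}, it follows that
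\begin{equation}\label{eq:ex}
\operatorname{ex}(n,r,k)=t_{n,r}-\Lambda_r(k)\frac nr+O_{r,k}(1),
\end{equation}
where $\Lambda_r(k)$ is an integer whose definition we recall in Section~\ref{se:large}. That paper gives the bound $\Lambda_r(k)\ge k-r$, the values of $\Lambda_r(r+2)$ and $\Lambda_2(5)$, and the estimate $\Lambda_2(k)=\Theta(k^2\log k)$. The problem is tied to Ramsey numbers, but when $r$ is large it nevertheless has explicit answers over a long range of $k$.

\begin{theorem}\label{thm:Lambda}
There is $c>0$ such that the following hold for all $r\ge2$. All implicit constants are absolute.
\begin{enumerate}
\item[(a)] If $r\le k\le 2r-1$, then $\Lambda_r(k)=k-r$.
\item[(b)] If $2r<k\le cr^{3/2}$, then $\Lambda_r(k)=2k-3r+\Theta\bigl((k-2r)^{2/3}\bigr)$.
\item[(c)] For every $k\ge r$ we have $\Lambda_r(k)\ge 3k-O(r^{3/2})$.
\item[(d)] If $2r\le k\le 2^r$, then
\[
\Lambda_r(k)=\Theta\biggl(k\Bigl(\frac{\log_2k}{\log_2(2r/\log_2k)}\Bigr)^{2}\biggr).
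\]
\end{enumerate}
\end{theorem}

So each of the first $r-1$ additional colours costs $n/r$ edges, and further colours cost about $2n/r$ edges each. By (c), this second phase ends when $k$ is of order $r^{3/2}$.

Finally, we fix $r$ and let $k$ grow, at any speed relative to $n$. Let $g_r(s)$ be the largest chromatic number of a $K_{r+1}$-free graph of order $s$. The simplest construction is the disjoint union of such a graph with $T_{n-s,r}$. Using Theorem~\ref{thm:main} and a recent Ramsey bound of Brada\v{c}~\cite{Bra}, we show that it is asymptotically optimal.

\begin{theorem}\label{thm:fixed}
For every $r\ge2$ there is $\eta>0$ such that the following holds for all sufficiently large $s$ and all $n\ge s$. Every $K_{r+1}$-free graph $G$ of order $n$ with $e(G)\ge t_{n-s,r}$ satisfies
\[
\chi(G)\le(1+s^{-\eta})\,g_r(s).
\]
\end{theorem}

In particular, $\Lambda_r(k)=k^{r/(r-1)+o(1)}$ for fixed $r$. The precise growth of $g_r(s)$ is an open problem in Ramsey theory, which we do not address.

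We prove Theorem~\ref{thm:main} in Section~\ref{se:vertex} and Theorem~\ref{thm:Lambda} in Section~\ref{se:large}. Section~\ref{se:fixed} contains the proof of Theorem~\ref{thm:fixed} and a more precise result for triangle-free graphs. Throughout, $M(v)$ denotes the set of vertices not adjacent to $v$, \emph{including $v$ itself}.

\section{A sharp bound for vertex deletion}\label{se:vertex}

We start with the graphs that show that~\eqref{eq:main} is sharp. They interpolate between the Tur\'an graph and the construction of Erd\H{o}s and S\'os~\cite{ES}.

\begin{example}\label{ex:sharp}
Fix integers $k\ge r$ and $0\le\ell\le r/2$, and let $x\to\infty$. Let $H$ be a triangle-free graph of order $\lfloor\sqrt2x\rfloor$ with $\alpha(H)=o(x)$. Its neighbourhoods are independent, so $e(H)=o(x^2)$. Let $G$ be the join of $\ell$ copies of $H$ and $r-2\ell$ independent sets of size $x$. Then $G$ is $K_{r+1}$-free, and
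\[
n=\bigl(r-(2-\sqrt2)\ell+o(1)\bigr)x,\qquad n^2+2rt=r\bigl(n^2-2e(G)\bigr)=(r^2+o(1))x^2 .
\]
Hence the right-hand side of~\eqref{eq:main} is $(\sqrt2\ell+o(1))x$. A $k$-colourable induced subgraph of $G$ has only $o(x)$ vertices in each copy of $H$, so $\tau_k(G)=(\sqrt2\ell+o(1))x$ as well.
\end{example}

\begin{remark}
In this example $\tau_k(G)/n$ tends to $\sqrt2\ell/(r-(2-\sqrt2)\ell)$. On the interval $0\le\ell\le r/2$ this function increases from $0$ to $1$, with derivative at most $2\sqrt2/r$. Therefore, for every $t$, the smaller of $n$ and the bound~\eqref{eq:main} is within $3n/r+o(n)$ of the largest value of $\tau_k$ among $K_{r+1}$-free graphs with at least $(1-1/r)n^2/2-t$ edges.
\end{remark}

The proof of Theorem~\ref{thm:main} uses two classical ideas: optimising vertex weights, as Motzkin and Straus~\cite{MS} did, and counting non-neighbours of a maximum clique, as in Fajtlowicz's bound~\cite{Faj} on the independence number. (For degree-sequence bounds in the spirit of Fajtlowicz's, and their relation to Tur\'an stability, see Kelly and Postle~\cite{KP}.) We include $\tau_k$ itself in the function to be optimised. The degree of a vertex then records the probability that it lies in a random optimal deletion set.

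Let $G$ have vertex set $V$, and fix $k\ge1$ and $\gamma>0$. Call $X\subset V$ a \emph{deletion set} if $G-X$ is $k$-colourable. For $w\colon V\to[0,\infty)$, let $\tau(w)$ be the least weight $w(X)$ of a deletion set, and call the sets attaining it \emph{optimal}. Define
\[
F(w)=\sum_{v\in V}w(v)\,w(M(v))-2w(V)-2\gamma\tau(w).
\]

\begin{lemma}\label{le:critical}
Suppose that $w$ minimises $F$ and that $w(v)>0$ for all $v$. Then there is a random optimal deletion set $X$ such that the probabilities $\rho(v)=\mathbb{P}(v\in X)$ satisfy
\begin{equation}\label{eq:critical}
w(M(v))=1+\gamma\rho(v)\qquad\text{for all }v\in V.
\end{equation}
Moreover, $F(w)=-w(V)-\gamma\tau(w)$.
\end{lemma}

\begin{proof}
For a deletion set $X$, let $F_X$ be the polynomial obtained from $F$ by replacing $\tau(w)$ with $w(X)$. Then $F=\max_XF_X$, and at $w$ the maximum is attained exactly by the optimal sets. Suppose that $0$ is not in the convex hull of the vectors $\nabla F_X(w)$ with $X$ optimal. Then some vector has negative inner product with all of them, and a small step in its direction decreases $F$. This is impossible, so some convex combination of these gradients vanishes. Since
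\[
\frac{\partial F_X}{\partial w(v)}=2w(M(v))-2-2\gamma\mathbf 1_{v\in X},
\]
we obtain~\eqref{eq:critical}. Finally, $\sum_vw(v)\rho(v)=\E\,w(X)=\tau(w)$, so the first term of $F(w)$ equals $w(V)+\gamma\tau(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sharpness follows from Example~\ref{ex:sharp} with $\ell=1$. As $\tau_k$ is non-increasing in $k$, it is enough to prove~\eqref{eq:main} for $k=2r$. Let $(k,\gamma)$ be either $(2r,\sqrt2-1)$ or $(r,5/18)$. We shall show that
\begin{equation}\label{eq:goal}
F(w)\ge-r\qquad\text{for all }w\colon V\to[0,\infty).
\end{equation}
Applied to the constant function $w=\sqrt{r/(n^2-2e(G))}$, this gives
\[
n+\gamma\tau_k(G)\le\sqrt{r\bigl(n^2-2e(G)\bigr)}=\sqrt{n^2+2rt},
\]
which is the required bound in both cases.

\textbf{Step 1:} Suppose that~\eqref{eq:goal} fails. The function $F$ is continuous and $F(w)\ge\sum_vw(v)^2-2(1+\gamma)w(V)$, so $F$ has a minimiser $w$, and $w\ne0$. Vertices of weight zero contribute to no term of $F$. We may therefore delete them and assume that $w$ is positive. Take $X$ and $\rho$ from Lemma~\ref{le:critical}, and write $\tau=\tau(w)$. Our assumption becomes
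\begin{equation}\label{eq:contra}
r<w(V)+\gamma\tau .
\end{equation}

\textbf{Step 2:} Among the maximum cliques of $G$, choose $C=\{v_1,\dots,v_s\}$ so that $\sum_i\rho(v_i)$ is smallest. Of course $s\le r$. Put
\[
V_i=\{v: M(v)\cap C=\{v_i\}\},\qquad R=V\setminus(V_1\cup\dots\cup V_s).
\]
As $C$ is a maximum clique, each $V_i$ is independent, and each $v\in R$ has $|M(v)\cap C|\ge2$. Any $v\in V_i$ can replace $v_i$ in $C$, so $\rho(v)\ge\rho(v_i)$. Writing $\rho_i=\rho(v_i)$ and $x_i=w(V_i)$, we deduce that
\begin{equation}\label{eq:P}
\sum_ix_i\rho_i\le P:=\E\,w(X\setminus R).
\end{equation}

By~\eqref{eq:critical} and double counting, $s+\gamma\sum_i\rho_i=\sum_iw(M(v_i))\ge w(V)+w(R)$. Together with~\eqref{eq:contra}, this gives
\begin{equation}\label{eq:lower}
\gamma\sum_i\rho_i>w(R)-\gamma\tau .
\end{equation}

For a bound in the other direction, we claim that
\[
\rho_i\le1-x_i+(1+\gamma)x_i\rho_i .
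\]
If $x_i\le1$, this follows from $(1-x_i)(1-\rho_i)\ge0$. If $x_i>1$, we use the fact that $V_i\subset M(v_i)$, which gives $x_i\le1+\gamma\rho_i$. Then $\rho_i+x_i-1\le(1+\gamma)\rho_i\le(1+\gamma)x_i\rho_i$, as claimed. By~\eqref{eq:contra} we also have $\sum_i(1-x_i)=s-w(V)+w(R)<w(R)+\gamma\tau$. Summing the claim over $i$ and using~\eqref{eq:P}, we get
\[
\sum_i\rho_i<w(R)+\gamma\tau+(1+\gamma)P .
\]
Comparison with~\eqref{eq:lower} yields
\begin{equation}\label{eq:key}
(1-\gamma)\,w(R)<\gamma(1+\gamma)(\tau+P).
\end{equation}

\textbf{Step 3:} Suppose first that $(k,\gamma)=(r,5/18)$. Then $R$ is a deletion set, so $P\le\tau\le w(R)$. Since $2\gamma(1+\gamma)=230/324<234/324=1-\gamma$, this contradicts~\eqref{eq:key}.

Now let $(k,\gamma)=(2r,\sqrt2-1)$, and consider any outcome of $X$. Split $R\setminus X$ into $2r$ independent sets. The $r$ heaviest of these, together with $V_1,\dots,V_s$, induce a $2r$-colourable graph. The remaining vertices form a deletion set, and hence
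\[
2\tau\le2w(R\cap X)+w(R\setminus X)=w(R)+w(R\cap X)=w(R)+\tau-w(X\setminus R).
\]
Taking expectations gives $\tau+P\le w(R)$. Since $\gamma(1+\gamma)=1-\gamma$, this again contradicts~\eqref{eq:key}.
\end{proof}

The additional $r$ colours were used only in the last paragraph, and we suspect that they are unnecessary.

\begin{problem}
Does~\eqref{eq:main} hold for $k=r$?
\end{problem}

\section{The chromatic Tur\'an problem for large cliques}\label{se:large}

This section is devoted to Theorem~\ref{thm:Lambda}. Let $G$ be a graph with $\omega(G)=r$, and let $C$ be an $r$-clique in $G$. For every vertex $v$, the set $A(v)=M(v)\cap C$ is non-empty. We call $|A(v)|-1$ the \emph{cost} of $v$. The integer $\Lambda_r(k)$ in~\eqref{eq:ex} is the least total cost over all such pairs $(G,C)$ with $\chi(G)\ge k$. We also allow $r=k=1$. Clearly $\Lambda_r(r)=0$, and taking joins shows that
\begin{equation}\label{eq:join}
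\Lambda_{r+r'}(k+k')\le\Lambda_r(k)+\Lambda_{r'}(k').
\end{equation}

An assignment of sets $A(v)$ to the vertices of a graph is \emph{admissible} if every clique $Q$ satisfies $\bigl|\bigcup_{v\in Q}A(v)\bigr|\ge|Q|$. The bound on $\chi(G)$ in the next lemma is from~\cite{TU}.

\begin{lemma}\label{le:admissible}
Let $G$ and $C$ be as above, and let $S$ be the subgraph induced by the vertices of positive cost. Then $\chi(G)\le r+\chi(S)$, and the sets $A(v)$ are admissible on $S$.

Conversely, if a graph $S$ with $\chi(S)\ge k$ has an admissible assignment of subsets $A(v)$ of an $r$-element set, then $\Lambda_r(k)\le\sum_v(|A(v)|-1)$.
\end{lemma}

\begin{proof}
For each $u\in C$, the vertices $v$ with $A(v)=\{u\}$ form an independent set. This gives the bound on $\chi(G)$. If $Q$ is a clique of $S$, then $Q$ is disjoint from $C$, and $Q\cup\bigl(C\setminus\bigcup_{v\in Q}A(v)\bigr)$ is a clique of $G$. It has at most $r$ vertices, which proves admissibility.

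For the converse, make the $r$-element set into a new clique $C$, and join each vertex $v$ of $S$ to $C\setminus A(v)$. By admissibility the resulting graph is $K_{r+1}$-free.
\end{proof}

\subsection{Fewer than \texorpdfstring{$2r$}{2r} colours}

Lemma~\ref{le:admissible} gives $\Lambda_r(k)\ge k-r$. We construct graphs that attain this bound.

\begin{proof}[Proof of Theorem~\ref{thm:Lambda}(a)]
It suffices to show that $\Lambda_r(2r-1)\le r-1$ for every $r\ge1$. Indeed, for $r\le k<2r-1$ we can apply this with $k-r+1$ in place of $r$, and then take the join with $K_{2r-k-1}$.

Let $J=\{1,\dots,r-1\}$. The graph $G$ consists of a clique $\{u_j:j\in J\}$ and all pairs $(i,Y)$ with $i\in J\cup\{0\}$ and $Y\subset J$. We join $(i,Y)$ to $u_j$ if $j\notin Y$. We join $(i,Y)$ to $(i',Y')$ if $i\ne i'$ and at least one of $i,i'$ belongs to $Y\cup Y'$.

Suppose that a clique of $G$ contains $q$ pairs, and let $U$ be the union of their second coordinates. Their first coordinates are distinct, and at most one of them lies outside $U$. So $|U|\ge q-1$, and the clique contains at most $r-1-|U|\le r-q$ of the vertices $u_j$. Thus $G$ is $K_{r+1}$-free.

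Put $v_0=(0,J)$ and $v_j=(j,\{j\})$ for $j\in J$. Each $v_i$ is adjacent to all pairs whose first coordinate is not $i$. Hence $C=\{v_0,\dots,v_{r-1}\}$ is a clique with respect to which every pair has cost zero. As $A(u_j)=\{v_0,v_j\}$, the total cost is $r-1$.

Now take any proper colouring of $G$, and name the colours so that $u_j$ has colour $j$. Let $B$ be the set of $j\in J$ for which $v_j$ also has colour $j$. The $r$ vertices
\[
v_j\quad(j\in J\setminus B),\qquad\qquad(i,B\setminus\{i\})\quad(i\in B\cup\{0\})
\]
form a clique. None of them has a colour from $J$. Indeed, for $j\in J\setminus B$, the vertex $v_j$ does not have colour $j$ and is adjacent to every $u_{j'}$ with $j'\ne j$. The vertex $(i,B\setminus\{i\})$ is adjacent to $v_j$ if $j\in B\setminus\{i\}$, and to $u_j$ for every other $j\in J$. Therefore $\chi(G)\ge2r-1$.
\end{proof}

\subsection{Up to \texorpdfstring{$r^{3/2}$}{r\textasciicircum(3/2)} colours}

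In this range a colour can be obtained from two vertices of cost one. For the construction we use the triangle-free graph on the flags of a projective plane that was introduced by Codenotti, Pudl\'ak and Resta~\cite{CPR}; see also~\cite{KPR}.

\begin{lemma}\label{le:flags}
If $s\ge30k^{2/3}$, then $\Lambda_s(k)\le2k$.
\end{lemma}

\begin{proof}
Take a projective plane of prime order $q$, where $(2k)^{1/3}\le q\le2(2k)^{1/3}$. Its incidence graph $\Gamma$ has $2(q^2+q+1)\le4q^2\le s$ vertices and more than $q^3\ge2k$ edges. Order the points linearly. Say that two edges $(p,l)$ and $(p',l')$ of $\Gamma$ \emph{conflict} if, for one of the two ways of naming them, $p<p'$, $l\ne l'$ and $p\in l'$.

No three edges conflict pairwise. If $(p_i,l_i)$, $i=1,2,3$, did so with $p_1<p_2<p_3$, then the distinct lines $l_2$ and $l_3$ would both contain $p_1$ and $p_2$. On the other hand, every cycle of $\Gamma$ contains a path $l,p,l',p'$ with $p<p'$, and the first and last edges of this path conflict.

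Let the vertices of $S$ be any $2k$ edges of $\Gamma$, two being adjacent if they do not conflict. Then $\alpha(S)\le2$, so $\chi(S)\ge k$. Let $A(v)$ consist of the two ends of $v$. Every clique of $S$ is a forest in $\Gamma$, so this assignment is admissible, and Lemma~\ref{le:admissible} applies.
\end{proof}

The next lemma shows that the exponent $2/3$ in this construction cannot be lowered. We use the theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}: there is $c_0>0$ such that, for $\Delta\ge2$, every triangle-free graph of order $N$ and maximum degree at most $\Delta$ has an independent set of size at least $c_0N\ln\Delta/\Delta$. By discarding the vertices of degree above $\Delta$, we see that every triangle-free graph $H$ satisfies
\begin{equation}\label{eq:AKS}
\alpha(H)\ge c_0\frac{\ln\Delta}{\Delta}\Bigl(|H|-\frac{2e(H)}{\Delta}\Bigr).
\end{equation}

\begin{lemma}\label{le:sampling}
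Let $T$ be a graph with $\alpha(T)\le2$. If $T$ has an admissible assignment of subsets $A(v)$ of an $s$-element set, each of size at most two, then $|T|=O(s^{3/2})$.
\end{lemma}

\begin{proof}
If $s\le1$, then $|T|\le2s$. So let $s\ge2$, and enlarge the sets so that all have size two. Suppose that $m=|T|\ge Ds^{3/2}$ for a large constant $D$. Put $x=\lceil m/s\rceil$, so that $D\sqrt s\le x\le2m/s$.

The complement $H$ of $T$ is triangle-free. Its neighbourhoods are cliques of $T$, so its maximum degree is at most $s$. If an element lies in $d$ of the sets $A(v)$, split it into $\lceil d/x\rceil$ elements, each lying in at most $x$ of them. This preserves admissibility and leaves at most $s+2m/x\le3s$ elements. Also, no six vertices have the same set $A(v)$, since three of them would form a triangle in $T$.

Form a set $W$ by choosing each element independently with probability $p=D/x$. Let $H'$ be the subgraph of $H$ induced by the vertices $v$ with $A(v)\subset W$. Then $\E|H'|=p^2m$, and $\alpha(H')\le|W|$ by admissibility. Conditioned on $v\in V(H')$, the expected degree of $v$ in $H'$ is at most
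\[
4+2xp+sp^2\le2D+5,
\]
where the three terms count the neighbours whose sets share two, one and no elements with $A(v)$. Apply~\eqref{eq:AKS} to $H'$ with $\Delta=4D+10$ and take expectations. This gives
\[
3sp\ge\E|W|\ge c_0\frac{\ln\Delta}{\Delta}\cdot\frac{p^2m}{2}.
\]
Since $pm\ge Ds/2$, we obtain $12(4D+10)\ge c_0D\ln(4D+10)$, which is false for large $D$.
\end{proof}

We also need a theorem of Gallai~\cite{Gal} (see also~\cite{Ste}): a vertex-critical graph $H$ with connected complement has at least $2\chi(H)-1$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:Lambda}(b)]
Put $d=k-2r\ge1$. For the upper bound, choose a constant $K$ with $K\ge30(2K+4)^{2/3}$. Let $s=\lceil Kd^{2/3}\rceil$ and $k'=d+2s+1\le(2K+4)d$. Then $s\ge30k'^{2/3}$, and $s<r$ if $c$ is small enough. By~\eqref{eq:join}, part (a) and Lemma~\ref{le:flags},
\[
\Lambda_r(k)\le\Lambda_{r-s}\bigl(2(r-s)-1\bigr)+\Lambda_s(k')\le r-s-1+2k'=2k-3r+3s+1 .
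\]

For the lower bound, write $\Lambda_r(k)=2k-3r+z$, and take a pair $(G,C)$ of this cost. By Lemma~\ref{le:admissible}, there is a vertex-critical induced subgraph $S_0$ with $\chi(S_0)=k-r$, all of whose vertices have positive cost. Let $h$ be the number of its vertices of cost at least two. Then
\begin{equation}\label{eq:cost}
|S_0|+h\le2k-3r+z .
\end{equation}

The graph $S_0$ is the join of, say, $p$ vertex-critical graphs with connected complements. Let $J$ be the union of the factors that consist of one vertex, and put $j=|J|$. Every other factor contains an edge, so $j+2(p-j)\le r$. By Gallai's theorem,
\[
|S_0|\ge2(k-r)-p\ge2k-3r+\frac{r-j}{2}.
\]
It follows from~\eqref{eq:cost} that $z\ge0$ and $r-j+h\le2z$.

Let $T=S_0-J$, so that $\chi(T)=k-r-j$ and $\omega(T)\le r-j$. Take a maximal family of disjoint independent triples in $T$, and let $y$ be their number. We can colour $T$ using these triples, then non-adjacent pairs for as long as possible, and then at most $r-j$ single vertices. Hence $2\chi(T)\le|T|-y+r-j$, and so
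\[
y\le|S_0|-(2k-3r)\le z-h .
\]
Delete from $T$ the triples and all vertices of cost at least two. The resulting graph $T'$ has $\alpha(T')\le2$ and $|T'|\ge\chi(T)-3z\ge d-3z$.

Let $J'$ be the set of vertices of $J$ of cost one. Consider the multigraph on $C$ with edges $A(u)$, $u\in J'$. As $J'$ is a clique, no component has more edges than vertices. So exactly $r-|J'|\le2z$ components are trees, counting isolated vertices, and the others have equally many edges and vertices.

For $v\in V(T')$, let $A'(v)$ be the set of tree components that meet $A(v)$. We claim that this assignment is admissible. Given a clique $Q$ of $T'$, consider all components that meet $\bigcup_{v\in Q}A(v)$. The members of $J'$ that correspond to their edges form a clique together with $Q$. By the admissibility of $A$, the size of $Q$ is at most the number of vertices in these components minus the number of edges in them. This difference is the number of trees among them, which proves the claim.

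Lemma~\ref{le:sampling} now gives $d\le3z+O(z^{3/2})$. As $d\ge1$, we conclude that $z=\Omega(d^{2/3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lambda}(c)]
Take a pair $(G,C)$ attaining $\Lambda_r(k)$, and let $S$ be as in Lemma~\ref{le:admissible}. From the vertices of cost one, remove independent triples for as long as possible. By Lemma~\ref{le:sampling}, only $O(r^{3/2})$ of them remain. From the other vertices of $S$, remove non-adjacent pairs until at most $r$ remain. Every removed set has cost at least three, so $k-r\le\chi(S)\le\Lambda_r(k)/3+O(r^{3/2})$.
\end{proof}

\subsection{The order of magnitude}

For larger $k$, a random construction is optimal up to a constant factor. The lower bound uses the Erd\H{o}s--Szekeres theorem~\cite{ESz}: a graph with $\omega\le i$ and $\alpha\le z$ has fewer than $\binom{i+z}{i}$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:Lambda}(d)]
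Each $r$ allows only finitely many $k$, so we may assume that $r$ is large. Put
\[
L=\log_2k,\qquad b=2r/L,\qquad a=L/\log_2b .
\]
Then $b\ge2$, $b^a=k$ and $1\le a\le L\le r$. We must show that $\Lambda_r(k)=\Theta(ka^2)$.

For the upper bound, let $\ell=\lfloor r/\sqrt b\rfloor\ge L\sqrt b/4$ and $p=2^{-16/\sqrt b}$. Since $1-p\le\min\{1-2^{-12},12/\sqrt b\}$, we have $1-p\le b^{-c_1}$ for an absolute constant $c_1\in(0,1]$. Let $z=\lceil4a/c_1\rceil$ and $m=zk$. As $r$ is large, $m\le k^2$. Both $p^{\ell/2}$ and $(1-p)^{z/2}$ are at most $k^{-2}\le1/m$. So in $G(m,p)$ the expected total number of $(\ell+1)$-cliques and independent $(z+1)$-sets is at most
\[
\frac1{(\ell+1)!}+\frac1{(z+1)!}<1 .
\]
Thus there is a graph $S$ of order $m$ with $\omega(S)\le\ell$ and $\chi(S)\ge m/z=k$.

For each vertex $v$ of $S$, let $A(v)$ be the set of outcomes of $\lceil8a\rceil$ independent uniform choices from $\{1,\dots,r\}$. If the assignment is not admissible, then for some $1\le j\le\ell$ there are $j$ vertices whose sets all lie in one $j$-element set. The probability of this is at most
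\[
\sum_{j\ge1}\bigl(mr(\ell/r)^{8a}\bigr)^j\le\sum_{j\ge1}\bigl(k^3b^{-4a}\bigr)^j=\sum_{j\ge1}k^{-j}<1 .
\]
By Lemma~\ref{le:admissible}, $\Lambda_r(k)\le8am=O(ka^2)$.

For the lower bound, we may assume that $a$ is large, because $\Lambda_r(k)\ge k-r\ge k/2$. Fix $0<\delta\le1/16$ with $\delta(2+\log_2(2e/\delta))\le1/4$, and put $h=\lfloor\delta a\rfloor\ge\delta a/2$. Since $r/a=(b/2)\log_2b\le b^2/2$, we have
\begin{equation}\label{eq:binom}
\sum_{i\le h}\binom ri\le\binom{r+h}{h}\le\Bigl(\frac{2er}{h}\Bigr)^h\le\Bigl(\frac{2eb^2}{\delta}\Bigr)^{\delta a}\le k^{1/4}.
\end{equation}

Take a pair $(G,C)$ attaining $\Lambda_r(k)$, and let $S$ be as in Lemma~\ref{le:admissible}. We claim that every set $U$ of at least $k/4$ vertices of $S$ contains an independent set of cost at least $\delta^2a^2/4$. If at least half of the vertices of $U$ have $|A(v)|>h$, then by~\eqref{eq:binom} and the Erd\H{o}s--Szekeres theorem some $h$ of these are independent. Their cost is at least $h^2$, which is enough.

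Otherwise, by~\eqref{eq:binom}, at least $k^{3/4}/8\ge\sqrt k$ vertices of $U$ have the same set $A(v)$, of some size $i$ with $2\le i\le h$. They induce a graph with clique number at most $i$. Its independence number $z'$ therefore satisfies $\sqrt k\le(e(i+z')/i)^i$. With $y=L/(2i)\ge1/(2\delta)\ge8$, this gives $z'\ge i(2^y/e-1)\ge iy^2$. So there is an independent set of cost $(i-1)z'\ge i^2y^2/2=L^2/8\ge a^2/8$, and the claim follows.

Removing such sets one at a time, we find that $k/2\le\chi(S)\le k/4+4\Lambda_r(k)/(\delta a)^2$. Hence $\Lambda_r(k)\ge\delta^2ka^2/16$.
\end{proof}

By Theorem~\ref{thm:Lambda}(b), the limit in the next problem equals $2$ for $1<\beta<3/2$.

\begin{problem}
For $\beta>3/2$, does $\Lambda_r(\lceil r^\beta\rceil)/r^\beta$ converge as $r\to\infty$? If so, what is the limit?
\end{problem}

\section{The chromatic Tur\'an problem for a fixed clique}\label{se:fixed}

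From now on $r$ is fixed, and implicit constants may depend on it. Repeatedly removing a largest independent set and using the Erd\H{o}s--Szekeres theorem gives
\begin{equation}\label{eq:gupper}
g_j(s)=O(s^{1-1/j})\qquad(1\le j\le r).
\end{equation}
Brada\v{c}~\cite[Theorem~1.1]{Bra} proved that the Ramsey number $R(r+1,m)$ is $\Omega\bigl(m^r/(\log m)^{2r-2}\bigr)$ for every $r\ge2$. Since $\chi(H)\ge|H|/\alpha(H)$ for every graph $H$, it follows that
\begin{equation}\label{eq:glower}
g_r(s)\ge s^{1-1/r-o(1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Put $\delta=s^{-1/r^2}$. Let $B$ be the set of vertices of degree at most $\delta n$, and let $b=|B|$. We first show that
\begin{equation}\label{eq:B}
b\le s+3\sqrt\delta\,s .
\end{equation}
We may assume that $b>s$. Tur\'an's theorem applied to $G-B$ gives $t_{n-s,r}\le e(G)\le t_{n-b,r}+\delta nb$. Since $t_{j,r}-t_{j-1,r}=j-\lceil j/r\rceil\ge(j-1)/2$ and $b\le n$, we obtain
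\[
4\delta nb\ge(b-s)(2n-b-s-1)\ge(b-s)(n-s-1)\ge\frac nb(b-s-1)^2 .
\]
Thus $b-s-1\le2\sqrt\delta\,b$, which implies~\eqref{eq:B} for large $s$.

Next, $t_{m,r}\ge(1-1/r)m^2/2-r/8$ for all $m$. So the number $t$ in~\eqref{eq:deficit} is at most $ns+r/8\le2ns$. By Theorem~\ref{thm:main}, there is a set $X$ of at most $8rs$ vertices such that $G-X$ is $r$-partite.

Choose $\lceil\delta^{-1}\ln(16rs)\rceil$ vertices of $G$ independently and uniformly at random. A given vertex outside $B$ has no neighbour among them with probability at most $1/(16rs)$. Hence $X\setminus B$ can be covered by $O(\delta^{-1}\log s)$ neighbourhoods, each of which is $K_r$-free. Using~\eqref{eq:B}, we conclude that
\[
\chi(G)\le r+g_r(s)+g_r\bigl(\lceil3\sqrt\delta\,s\rceil\bigr)+O(\delta^{-1}\log s)\,g_{r-1}(8rs).
\]
We have $1/(r-1)-1/r>1/r^2$. So by~\eqref{eq:gupper}, the terms other than $g_r(s)$ add up to $O(s^{1-1/r-2\eta})$ for some $\eta=\eta(r)>0$. The theorem now follows from~\eqref{eq:glower}.
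\end{proof}

\begin{corollary}
Fix $r\ge2$ and put $s=\lfloor\Lambda_r(k)/(r-1)\rfloor$. Then $g_r(s)=(1+o(1))k$ as $k\to\infty$. In particular, $\Lambda_r(k)=k^{r/(r-1)+o(1)}$.
\end{corollary}

\begin{proof}
For fixed $j$ we have $t_{n-j,r}=t_{n,r}-(r-1)jn/r+O_j(1)$. So by~\eqref{eq:ex}, for large $n$,
\[
t_{n-s-1,r}<\operatorname{ex}(n,r,k)<t_{n-s+1,r}.
\]
The second inequality shows that $g_r(s-1)<k$. Since $s\to\infty$, the first inequality and Theorem~\ref{thm:fixed} show that $k\le(1+o(1))g_r(s+1)$. Consecutive values of $g_r$ differ by at most one, which gives the first assertion. The second follows from~\eqref{eq:gupper} and~\eqref{eq:glower}.
\end{proof}

For $r=2$ we can be more precise. Let $f(k)$ be the least order of a triangle-free graph of chromatic number $k$. It is known that $f(k)=\Theta(k^2\log k)$, and the argument in~\cite[Section~4]{TU} gives $f(k-2)\le\Lambda_2(k)\le f(k)$. We show that the lower bound is asymptotically exact.

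\begin{proposition}
For every $k\ge3$ we have $f(k-2)\le\Lambda_2(k)\le f(k-2)+k-2$.
\end{proposition}

\begin{proof}
The lower bound follows from Lemma~\ref{le:admissible}. For the upper bound we extend the construction used in~\cite{TU} for $k=5$. Let $H$ be a triangle-free graph of order $f(k-2)$ and chromatic number $k-2$. Let $S$ consist of $H$ and a set $Z$ of $k-2$ isolated vertices. For each independent set $I$ of $S$, including the empty set, add two vertices $v_I$ and $w_I$, each joined to all of $I$. Join $v_I$ to $w_J$ whenever $I\cap J=\emptyset$. The resulting graph $G$ is triangle-free. With respect to the clique $\{v_\emptyset,w_\emptyset\}$, the vertices of $S$ have cost one and all others have cost zero. It remains to show that $\chi(G)\ge k$.

Suppose that $G$ has a proper $(k-1)$-colouring, in which $v_\emptyset$ has colour $1$ and $w_\emptyset$ has colour $2$. Then no $v_I$ has colour $2$ and no $w_I$ has colour $1$. If some $z\in Z$ has colour $1$ or $2$, assume by symmetry that it has colour $1$, and put $j=1$, $Z_1=\emptyset$ and $Z_2=\{z\}$. Otherwise two vertices $z,z'\in Z$ have the same colour $j\ge3$, and we put $Z_1=\{z\}$ and $Z_2=\{z'\}$. In both cases $w_I$ avoids colour $j$ whenever $I\supset Z_1$, and $v_I$ avoids colours $j$ and $2$ whenever $I\supset Z_2$.

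We recolour $H$ in two rounds, in the manner of Mycielski's argument. First give each vertex $x$ of colour $j$ the colour of $w_{N_H(x)\cup Z_1}$. The colouring of $H$ stays proper and no longer uses $j$. Then give each vertex $x$ that now has colour $2$ the colour of $v_{N_H(x)\cup Z_2}$. For every $y\in N_H(x)$, the vertex $v_{N_H(x)\cup Z_2}$ is adjacent to $y$. It is also adjacent to $w_{N_H(y)\cup Z_1}$, because $H$ is triangle-free and $Z_1\cap Z_2=\emptyset$. So the colouring of $H$ again stays proper. It now uses neither $j$ nor $2$, contradicting $\chi(H)=k-2$.
\end{proof}

\end{document}
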